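# De Rham and Dolbeault complexes on quantum flag manifolds: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Kolb constructed a covariant $q$-analogue of the bigraded de Rham complex on every irreducible quantum flag manifold. We determine all quantum flag manifolds that carry such a complex, and we list the complexes. The new cases are all non-irreducible flag manifolds of type $A$, the symplectic projective spaces, and certain two-step flag manifolds of types $D_n$ and $E_6$. We also classify the antiholomorphic (Dolbeault) complexes. The results hold whenever $q$ is not a root of unity.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with Dynkin diagram $\Pi$, numbered as in Bourbaki. Let $q\in\mathbb C^\times$ not be a root of unity. Fix $S\subsetneq\Pi$, and call the nodes of $M=\Pi\setminus S$ *marked*. With the conventions of [HK], put
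$$U=U_q(\mathfrak g),\qquad \mathcal K=U_q(\mathfrak l_S),\qquad A=\mathbb C_q[G],\qquad B=\mathbb C_q[G/L_S]\subset A .$$
Let $R_M$ be the set of positive roots whose support meets $M$, and let $\mathfrak u=\bigoplus_{\beta\in R_M}\mathfrak g_\beta$.

A *calculus* is a left $A$-covariant differential graded algebra $\Omega$ generated by $\Omega^0=B$ and $dB$. For a covariant left $B$-module $P$, the dual fibre $P^\vee=(P/B^+P)^*$ is a $\mathcal K$-module. Write $\operatorname{rk}P$ and $\operatorname{ch}P$ for its dimension and character.

**Definition.** A *Dolbeault complex* is a calculus with $\operatorname{ch}\Omega^k=\operatorname{ch}\Lambda^k\mathfrak u$ for all $k$. A *de Rham complex* is a calculus with a covariant algebra bigrading, such that $d=\partial+\bar\partial$ with bidegrees $(1,0)$ and $(0,1)$, and
$$\operatorname{ch}\Omega^{a,b}=\operatorname{ch}(\Lambda^a\mathfrak u^*\otimes\Lambda^b\mathfrak u)\quad\text{for all }a,b.$$

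Thus each module of forms is required to quantize the corresponding classical homogeneous bundle.

### Previous results

A node is *cominuscule* if it has coefficient one in the highest root.

- Heckenberger and Kolb [HK] constructed a de Rham complex in the irreducible case, where $M$ is a single cominuscule node. Tanisaki [Ta] recently gave a new description in this case.
- Ó Buachalla and Somberg [OS] constructed Dolbeault complexes on the full flag manifolds of type $A$. Carotenuto, Ó Buachalla and Pagani treated the holomorphic calculus on the full flag manifold of $B_2$, as reported in [CHP].
- Carotenuto, Ó Buachalla and Razzaq [COR] constructed a de Rham complex on the full flag manifold of $SU_3$. To my knowledge this was the only non-irreducible example.
- Matassa [Ma] constructed first-order calculi from chains of Levi subalgebras outside types $F_4,E_7,E_8$. He conjectured that the underlying coideals exist, and are unique, in all types.
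- Carotenuto, Hohlweg and Papi [CHP] proved that Lusztig's root vectors span a quantum tangent space exactly for the reduced words coming from chains of cominuscule quotients. This is also a first-order statement.

### New results

**Theorem A.** *The algebra $B$ has a de Rham complex if and only if one of the following holds.*

1. *$M$ is a single cominuscule node (the case of* [HK]*).*
2. *$\mathfrak g$ has type $A$, and $M$ is arbitrary.*
3. *$\mathfrak g$ has type $C_n$ with $n\ge2$, and $M=\{1\}$.*
4. *$\mathfrak g$ has type $D_n$ and $M$ consists of two of the nodes $1,n-1,n$; or $\mathfrak g$ has type $E_6$ and $M=\{1,6\}$.*

*In these cases there is, up to isomorphism, exactly one de Rham complex if $|M|=1$, and there are exactly four if $|M|\ge2$. Each is the universal calculus of its first-order part and has a coinvariant volume form.*

Call a node $s$ of a connected subdiagram $D$ *special in $D$* if it is cominuscule in $D$, or if $D$ has type $C_n$ ($n\ge2$) and $s$ is its node $1$. The latter includes the short node of $B_2=C_2$.

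Given an ordering $s_1,\dots,s_m$ of $M$, let $D_k$ be the component of $s_k$ in $\Pi\setminus\{s_1,\dots,s_{k-1}\}$. If every $s_k$ is special in $D_k$, call the set of pairs $\{(D_k,s_k)\}$ a *tower*.

**Theorem B.** *Isomorphism classes of Dolbeault complexes on $B$ are in bijection with towers. Each is the universal calculus of its first-order part.*

For example, the full quantum flag manifold has a Dolbeault complex exactly when $\mathfrak g$ is not of type $E_8$, $F_4$ or $G_2$. In these three types no flag manifold has one.

In type $A$ the number of Dolbeault complexes is the Catalan number $\frac1{m+1}\binom{2m}m$. This gives five for the full flag manifold of $SU_4$, whereas the low-rank computations reported in [OS] found only two.

The non-existence proofs use only forms of degree at most two, and do not assume that tangent vectors are root vectors, or even that they come from $U$. Section 8 deduces Matassa's conjecture and treats $*$-structures.

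## 2. Preliminaries

We have $\Delta E_i=E_i\otimes K_i+1\otimes E_i$ and $\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i$. The antipode is $\kappa$. Write $U^+$ and $U^-$ for the subalgebras generated by the $E_i$ and by the $F_i$, and $U_D^+$ for the one generated by the $E_i$ with $i\in D$. The weight of $x$ is $|x|$.

### 2.1. Words

We use the following standard facts [Ja, Chs. 6 and 8], in the language of quantum shuffles [Le]. There are operators $r_i,l_i$ on $U^+$ with $r_i(E_j)=l_i(E_j)=\delta_{ij}$ and
$$r_i(xy)=r_i(x)y+q^{(\alpha_i,|x|)}x\,r_i(y),\qquad l_i(xy)=q^{(\alpha_i,|y|)}l_i(x)y+x\,l_i(y).$$
They satisfy $r_il_j=l_jr_i$ and
$$(q_i-q_i^{-1})(xF_i-F_ix)=l_i(x)K_i-K_i^{-1}r_i(x).\tag{1}$$

For a word $w=i_1\cdots i_k$ of weight $|x|$, put $x(w)=r_{i_1}\cdots r_{i_k}x\in\mathbb C$. The rule $F_{i_1}\cdots F_{i_k}\mapsto x(w)$ identifies $U^+_\mu$ with $(U^-_{-\mu})^*$. In particular $F_i\mapsto r_i$ defines an action of $U^-$ on $U^+$.

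Call $w$ a *word of $x$* if $x(w)\neq0$. Then $r_i$ deletes a final letter $i$, and $l_i$ deletes an initial letter $i$. The first tensor factors of $\Delta x$ span the same space as the iterated $r$-derivatives of $x$. Up to factors $K_\mu$, the second tensor factors span the same space as the iterated $l$-derivatives. So a graded subspace of $U^+$ is a right coideal exactly when it is stable under all $r_i$.

For homogeneous $x\neq0$, let $e_i(x)$ be the largest $a$ with $r_i^ax\ne0$. Define $e_i'(x)$ in the same way using $l_i$. By the $q$-binomial theorem, $e_i$ and $e_i'$ are additive on products, and
$$\begin{aligned}r_i^{a+b}(xy)&=g\,q^{b(\alpha_i,|x|)}\,r_i^a(x)\,r_i^b(y)&&(a=e_i(x),\ b=e_i(y)),\\ l_i^{a+b}(xy)&=g\,q^{a(\alpha_i,|y|)}\,l_i^a(x)\,l_i^b(y)&&(a=e'_i(x),\ b=e'_i(y)).\end{aligned}\tag{2}$$
Here $g\ne0$ is a Gaussian binomial coefficient, symmetric in $a,b$. We call $x\mapsto r_i^{e_i(x)}x$ *stripping $i$ on the right*, and similarly on the left. This is the operation behind the string parametrizations of Berenstein and Zelevinsky.

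### 2.2. The quantum nilradical

Put $N=N_S=\bigcap_{j\in S}\ker l_j$. It consists of the elements with no word beginning in $S$. The following facts are standard; see [Lu, §§38.1, 40.2] and the summary in [Ta, §2].

- $N$ is a right coideal subalgebra. It is stable under $\operatorname{ad}(k)x=k_{(2)}x\kappa^{-1}(k_{(1)})$ for $k\in\mathcal K$.
- Multiplication gives bijections $N\otimes U_S^+\to U^+\leftarrow U_S^+\otimes N$.
- $N$ has a basis of ordered monomials in Lusztig root vectors indexed by $R_M$. By the Levendorskii–Soibelman relations [LS], a suitable $q$-commutator of two of these vectors is a combination of ordered monomials in the vectors strictly between them.

The assignments $E_i\mapsto K_iF_i$, $F_i\mapsto E_iK_i^{-1}$, $K_i\mapsto K_i$ define a Hopf algebra isomorphism $\psi:U_{q^{-1}}(\mathfrak g)\to U_q(\mathfrak g)$. It identifies the respective algebras $\mathcal K,A,B$ and negates weights. Let $N^-$ be the image of the nilradical for $q^{-1}$. Via $\psi$, each statement about $N$ has a counterpart for $N^-$.

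For $u\in U$, let $\bar u\in B^*$ be the functional $b\mapsto b(u)$. A left $A$-comodule is a right $U$-module by $p\triangleleft u=p_{(-1)}(u)p_{(0)}$, so its dual is a left $U$-module. We have
$$u\cdot\bar v=\overline{uv},\qquad \overline{uk}=\varepsilon(k)\bar u,\qquad k\cdot \bar u=\overline{\operatorname{ad}(k)u}\qquad(k\in\mathcal K).$$

Below, $\lambda=n\sum_{s\in M}\omega_s$. The vectors $v_\lambda\in V(\lambda)$ and $v_{-\lambda}\in V(\lambda)^*$ are highest and lowest weight vectors, and $c_{f,v}(u)=f(uv)$.

**Lemma 1.** *The map $N\otimes N^-\to B^*$, $x\otimes y\mapsto\overline{xy}$, is injective. The kernel of $x\mapsto\bar x$ on $U^+$ is $\sum_{j\in S}U^+E_j$, and it meets $N'=\bigcap_{j\in S}\ker r_j$ trivially.*

*Proof.* The vector $v_{-\lambda}\otimes v_\lambda$ is $\mathcal K$-invariant, so it is killed by every $u$ with $\bar u=0$. For homogeneous $x\in N$ and $y\in N^-$,
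$$xy(v_{-\lambda}\otimes v_\lambda)=xv_{-\lambda}\otimes K_{|x|}yv_\lambda+(\text{terms whose first factor has lower weight}).$$
The annihilator of $v_{-\lambda}$ in $U^+$ is $\sum_{j\in S}U^+E_j+\sum_{s\in M}U^+E_s^{n+1}$. Hence $x\mapsto xv_{-\lambda}$ is injective on $N$ in heights at most $n$. The same holds for $y\mapsto yv_\lambda$ on $N^-$. Taking $n$ large and looking at the terms with $|x|$ of maximal height proves injectivity.

The description of the kernel now follows from $U^+\cong N\otimes U_S^+$. The anti-automorphism of $U^+$ fixing the $E_i$ interchanges $r_i$ and $l_i$. It therefore gives $U^+\cong N'\otimes U_S^+$, which proves the last claim. ∎

## 3. Higher forms from products of tangent spaces

Tensor products of $B$-bimodules are over $B$. By Takeuchi's theorem [HK, §2.2.8], the fibre functor $P\mapsto P/B^+P$ is an equivalence from covariant left $B$-modules to a semisimple category. In particular it is exact and faithful, and covariant left modules are projective. Also, $\otimes$ is exact in both variables on covariant bimodules.

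Call a covariant bimodule $P$ of finite rank *unipotent* if $P(B^+)^k\subset B^+P$ for some $k$. This property passes to tensor products and subquotients. Filtering the fibre of $P$ by powers of $B^+$ gives, for $P'$ of finite rank,
$$\operatorname{ch}(P\otimes P')=\operatorname{ch}P\cdot\operatorname{ch}P'\qquad(P\text{ unipotent}).\tag{3}$$

For a coinvariant element $\xi$ of a covariant bimodule $P$ of finite rank, put
$$C(P,\xi)=\{\,b\mapsto\phi(\xi b)\ :\ \phi\in P^\vee\}\subset B^*.$$
By exactness, $C(P,\xi)\cong(B\xi B)^\vee$. Thus $P$ is *cyclic*, meaning $P=B\xi B$, exactly when $\dim C(P,\xi)=\operatorname{rk}P$. A cyclic pair is a quotient of $B\otimes_{\mathbb C}B$, whose fibre is $B$. It is therefore determined by $C(P,\xi)$.

A *lift* of $C=C(P,\xi)$ is a right coideal $W\subset U$, containing $1$ and spanned by weight vectors, which maps bijectively onto $C$ under $u\mapsto\bar u$.

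**Lemma 2.** *Let $(J,\xi)$ be cyclic, and let $W$ be a lift of $C=C(J,\xi)$. Then $J$ is unipotent. For every covariant bimodule $P$ of finite rank, the formula*
$$(x\diamond\phi)(\xi\otimes p)=\phi(p\triangleleft x)$$
*defines a weight-preserving bijection $W\otimes P^\vee\to(J\otimes P)^\vee$. Consequently, for coinvariant $\eta\in P$,*
$$C(J\otimes P,\xi\otimes\eta)=W\cdot C(P,\eta).$$
*This space contains $Z\cdot C(P,\eta)$ for every right coideal $Z\subset U$ with $\bar Z\subset C$.*

*Proof.* The fibre of $J$ is the right module $B/I$, where $I=C^\perp$. The coalgebra $U$ is pointed, and its grouplike elements restrict to $\varepsilon$ on $B$. So all composition factors of $B/I$ are $B/B^+$, and $J$ is unipotent.

The fibre of $J\otimes P$ is $P/IP$. For $\phi\in P^\vee$ we have
$$(x\phi)(bp)=\overline{x_{(1)}}(b)\,(x_{(2)}\phi)(p).$$
Hence $x\phi$ kills $IP$ for $x\in W$, and also for $x\in Z$. So $x\diamond\phi$ is well defined in both cases.

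Choose a basis $x_i$ of $W$ and write $\Delta x_i=\sum_jx_j\otimes u_{ji}$. If $\sum_i x_i\phi_i=0$, the displayed identity gives $\sum_iu_{ji}\phi_i=0$ for all $j$. Applying $\kappa(u_{kj})$ and summing over $j$ gives $\phi_k=0$. The map is thus injective, and it is bijective by (3). The remaining claims follow by evaluating on $\xi\otimes\eta b$. ∎

For a covariant first-order calculus $\Gamma$ of finite rank, we use Woronowicz's extended bimodule [Wo]
$$J=\Gamma\oplus B\xi,\qquad \xi b=b\xi+db.$$
It is cyclic, and $C(J,\xi)$ is the sum of $\mathbb C\varepsilon$ and the quantum tangent space. By [HK, §2.3.3], this gives a bijection between such calculi and finite-dimensional $\mathcal K$-stable right coideals of $B^\circ$ containing $\varepsilon$. A lift of $C(J,\xi)$ will also be called a lift of $\Gamma$. In particular, every finite-dimensional $\operatorname{ad}\mathcal K$-stable right coideal $W\subset N$ containing $1$ is a lift of a calculus $\Gamma(W)$.

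If $\Omega$ is the universal calculus of $\Gamma$, then
$$\widehat\Omega:=T_B(J)/(\xi^2)\cong\Omega\oplus\Omega\xi.\tag{4}$$
Indeed, the right side is an algebra under $\xi^2=0$ and $\xi\omega=d\omega+(-1)^{\deg\omega}\omega\xi$, so it is a quotient of the left side. Conversely, $B$ and $\Gamma$ generate a calculus inside $\widehat\Omega$, whose differential is the graded commutator with $\xi$. Universality gives the inverse map.

Write $J^{(2)}=B(\xi\otimes\xi)B$ and $t=\operatorname{ch}\Gamma$. If $\Gamma$ has a lift $W$, then (4) and Lemma 2 give the following variant of [HK, §2.3.5]:
$$\operatorname{ch}\Omega^2=1+t+t^2-\operatorname{ch}\overline{W^2}.\tag{5}$$

**Lemma 3.** *Suppose that $\Gamma$ has a lift $W\subset N$ with a homogeneous basis $X_0=1,X_1,\dots,X_n$. Assume that the ordered monomials in $X_1,\dots,X_n$ are linearly independent, and that*
$$X_aX_b\in\operatorname{span}\{X_cX_d:c\le d,\ c<a\}\qquad(a>b).$$
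*Then the universal calculus satisfies $\operatorname{ch}\Omega^k=\Lambda^kt$ for all $k$.*

*Proof.* Let $\mathcal R$ be the kernel of multiplication $W\otimes W\to N$. Lemma 2 identifies $(J^{\otimes k})^\vee$ with $W^{\otimes k}$. It also applies to $J^{(2)}$, which has the lift $W^2$. Since
$$(x\diamond(y\diamond\phi))(\xi\otimes\xi\otimes p)=\phi(p\triangleleft xy),$$
restricting to $J^{\otimes i}\otimes J^{(2)}\otimes J^{\otimes(k-i-2)}$ corresponds to multiplying two adjacent factors. Therefore
$$(\widehat\Omega^k)^\vee\cong\bigcap_i W^{\otimes i}\otimes\mathcal R\otimes W^{\otimes(k-i-2)}=(Q^!_k)^*,\qquad Q=T(W)/(\mathcal R).$$

By hypothesis, the weakly increasing monomials in $X_0,\dots,X_n$ form a PBW basis of the quadratic algebra $Q$. By Priddy's theorem [PP, Ch. 4, Thm. 4.1], the strictly decreasing monomials form a basis of its quadratic dual $Q^!$. Thus
$$\operatorname{ch}\Omega^k+\operatorname{ch}\Omega^{k-1}=\Lambda^kt+\Lambda^{k-1}t,$$
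and induction on $k$ finishes the proof. ∎

**Lemma 4 (gluing).** *For $i=1,2$, let $\Gamma_i$ have universal calculus $\Omega_i$ and a lift $W_i$ contained in a subalgebra $N_i\subset U$. Assume that $y\otimes x\mapsto\overline{yx}$ is injective on $N_2\otimes N_1$, and that $\overline{W_1W_2}=\overline{W_2W_1}$.*

*Then $\Gamma_1\oplus\Gamma_2$ is a first-order calculus with lift $W_1+W_2$. Its universal calculus is bigraded, with $d=d_1+d_2$ and*
$$\Omega^{a,b}=\Omega_1^a\otimes\Omega_2^b,\qquad \operatorname{ch}\Omega^{a,b}=\operatorname{ch}\Omega_1^a\cdot\operatorname{ch}\Omega_2^b.$$

*Proof.* By Lemma 2 and a rank count, the bimodules
$$J_2\otimes J_1,\qquad J_1\otimes J_2,\qquad J_2\otimes J_1^{(2)},\qquad J_2^{(2)}\otimes J_1$$
are generated by the evident tensor products of the $\xi_i$. The first two have the same space $C$. So there is an isomorphism $\sigma:J_2\otimes J_1\to J_1\otimes J_2$ with $\sigma(\xi_2\otimes\xi_1)=-\xi_1\otimes\xi_2$.

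Using $\sigma$ to move factors $J_2$ past factors $J_1$ makes $T_B(J_1)\otimes T_B(J_2)$ an associative algebra. No compatibility condition is needed, since both factors are tensor algebras. In this algebra
$$J_2J_1^{(2)}=B\xi_2\xi_1^2B=B\xi_1^2\xi_2B\subset J_1^{(2)}J_2,$$
and likewise $J_2^{(2)}J_1\subset J_1J_2^{(2)}$. Hence the product descends to $\widehat\Omega_1\otimes\widehat\Omega_2$. The graded commutators $d_i$ with $\xi_i$ are anticommuting differentials on it.

Let $p_i:J_i\to B$ be the bimodule map with $p_i(\xi_i)=1$ and kernel $\Gamma_i$. Checking on the generator gives
$$(p_1\otimes1)\sigma=-(1\otimes p_1),\qquad(1\otimes p_2)\sigma=-(p_2\otimes1).$$
The joint kernel of $p_1\otimes1$ and $1\otimes p_2$ is $\Gamma_1\otimes\Gamma_2$. It therefore contains $\sigma(\Gamma_2\otimes\Gamma_1)$, and also
$$d_1d_2b=\xi_1\otimes d_2b+\sigma(d_2b\otimes\xi_1).$$
So $\Omega=\Omega_1\otimes\Omega_2$ is a subalgebra stable under $d_1$ and $d_2$.

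Since $\bar W_1\cap\bar W_2=\mathbb C\varepsilon$, we have $B\,(d_1+d_2)(B)=\Gamma_1\oplus\Gamma_2$ by [HK, §2.3.3]. Thus $\Omega$ is a calculus. Its characters are given by (3).

Let $\Omega_u\to\Omega$ be the surjection from the universal calculus, and put $n_i=\operatorname{rk}\Gamma_i$. The hypotheses give
$$\dim\overline{(W_1+W_2)^2}=\dim W_1^2+\dim W_2^2+n_1n_2-1.$$
By (5), $\operatorname{rk}\Omega_u^2=\operatorname{rk}\Omega_1^2+\operatorname{rk}\Omega_2^2+n_1n_2$. Hence $\Omega_u^2=\Omega^2$.

It follows that the defining quadratic relations of $\Omega_1$ and $\Omega_2$, and the inclusion $\Gamma_2\Gamma_1\subset\Gamma_1\Gamma_2$, hold in $\Omega_u$. Multiplication then gives a surjection $\Omega_1\otimes\Omega_2\to\Omega_u$ whose composite with $\Omega_u\to\Omega$ is the identity. So $\Omega_u=\Omega$. ∎

## 4. Tangent spaces with classical weights

**Lemma 5.** *Let $\Gamma$ be a covariant first-order calculus with $\operatorname{ch}\Gamma=\operatorname{ch}\mathfrak u$. Then $\Gamma$ has a unique lift contained in $N$.*

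*Proof.* Put $C=C(J,\xi)$, and let $I=C^\perp$, a right ideal of $B$. For $\lambda=n\sum_{s\in M}\omega_s$, let $A_n$ be the space of all $c_f:=c_{f,v_\lambda}$, and let $A_n'$ be the space of all $c_{g,v_{-\lambda}}$. By [HK, §3.1], $B$ is the increasing union of the spaces $A_nA_n'$.

Let $a\in A_n$ and $a'\in A'_n$ correspond to the weight functionals dual to $v_\lambda$ and $v_{-\lambda}$. Put $z=a'a\in B$. It has weight zero and $\varepsilon(z)=1$. The zero weight space of $C$ is $\mathbb C\varepsilon$, so $1-z\in I$.

Write $z=c_{g,w}$ with $w=v_{-\lambda}\otimes v_\lambda$. The braiding [HK, §2.2.3] sends $v_\lambda\otimes w$ to $w\otimes v_\lambda$. Its triangularity gives, for $f$ supported on a single weight $\lambda-\nu$,
$$z\,c_f=c_f\,z+\sum c_{f'}b'.$$
Here $b'\in B$, and each $f'$ is supported on a weight strictly below $\lambda-\nu$.

We claim that $c_fh\in I$ whenever $\nu\ne0$ and $h\in BA_n'$. Note that $A_nBA_n'\subset B$. The element $c_fa'$ has weight $-\nu$, which is not a weight of $C$, so $c_fa'\in I$. Modulo $I$,
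$$c_fh\equiv zc_fh=(c_fa')(ah)+\sum c_{f'}(b'h)\equiv\sum c_{f'}(b'h).$$
Descending induction on the height of $\nu$ proves the claim.

Any $b\in A_nA_n'$ can be written as $ah+b_1$, where $h\in A_n'$ and $b_1$ is a sum of elements covered by the claim. On $U^+$, the function $b_1$ vanishes and $ah$ agrees with $h$. If $b$ vanishes on $U^+$, then $h=0$, because $U^+v_{-\lambda}=V(\lambda)^*$. So $b\in I$.

Thus $C$ kills the annihilator of $U^+$ in $B$. Weight spaces of $U^+$ are finite-dimensional, so $C\subset\overline{U^+}=\bar N$. Let $W\subset N$ be the preimage of $C$; it maps bijectively onto $C$ by Lemma 1.

Let $x\in W$ be homogeneous. For $j\in S$, equation (1) shows that $\overline{r_jx}$ is a multiple of $F_j\bar x\in C$. For $s\in M$, the component of $\Delta\bar x\in C\otimes B^\circ$ with second factor of weight $\alpha_s$ is $\overline{r_sx}\otimes\bar E_s$, and $\bar E_s\ne0$. So $W$ is stable under every $r_i$, and is a right coideal. ∎

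A *root path* is a word all of whose nonempty prefixes have roots as weights. We use the standard fact that a positive root $\beta$ is the weight of a root path starting at any prescribed node of its support.

Let $D\subset\Pi$ be connected, with highest root $\theta$. Let $V=V(\theta)$ be the quantum adjoint module of $U_q(\mathfrak g_D)$, and choose a nonzero vector $v_\beta$ of weight $\beta$ for each positive root $\beta$ of $D$. By $\mathfrak{sl}_2$-theory, $F_iv_\beta\neq0$ whenever $\beta-\alpha_i$ is a positive root. The vectors $F_iv_{\alpha_i}$ span $V_0$, and so form a basis of it.

For $c\in\mathbb C^D$, define $h_c\in V_0^*$ by $h_c(F_iv_{\alpha_i})=c_i$. Define $X_\beta^c\in U^+_\beta$ by
$$X^c_\beta(i_1\cdots i_k)=h_c(F_{i_1}\cdots F_{i_k}v_\beta).$$
These elements and $1$ span a right coideal, and:

> **(P)** The words of $X_\beta^c$ are exactly the root paths of weight $\beta$ whose first letter $i$ has $c_i\ne0$.

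When $c$ is supported on the single node $s$, call this coideal $W(D,s)$. Its weights are $0$ and the positive roots of $D$ involving $s$, each with multiplicity one.

**Lemma 6.**

(a) *Let $W\subset U^+$ be a graded right coideal whose nonzero weights are roots, and suppose that $W_\theta\ne0$. Then there is $c\neq0$ such that $W$ contains every $X_\beta^c$. Moreover $E_i\in W$ whenever $c_i\neq0$.*

(b) *$W(D,s)$ is stable under $\operatorname{ad}E_j$ and $\operatorname{ad}F_j$ for $j\in D\setminus\{s\}$.*

*Proof.* (a) Take $0\neq X\in W_\theta$. For $i\in D$, the weight of $r_i^{\langle\theta,\alpha_i^\vee\rangle+1}X$ is neither zero nor a root, so this element vanishes. These are the defining relations of $V$ as a module over the $F_i$.

Hence there is a linear map $\varphi:V\to W$ with $\varphi(v_\theta)=X$ and $\varphi F_i=r_i\varphi$. Put $c_i=\varphi(F_iv_{\alpha_i})\in\mathbb C$. Then $\varphi(v_\beta)=X_\beta^c$. In particular $c\ne0$ and $\varphi(v_{\alpha_i})=c_iE_i$.

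(b) The space $Y=W(D,s)$ lies in $N_{\Pi\setminus\{s\}}$. The components of that algebra with fixed coefficient of $\alpha_s$ are finite-dimensional modules for the adjoint action. On them $F=\operatorname{ad}F_j$ equals $r_j$ up to nonzero scalars depending on the weight, by (1). So $Y$ is $F$-stable. Its character is invariant under the $j$-th simple reflection.

Grade $Y$ by $\mathfrak{sl}_2$-weight. For $k\ge0$, the map $F^k:Y_k\to Y_{-k}$ is injective, hence bijective. It follows that $Y_k=FY_{k+2}+(Y_k\cap\ker F^{k+1})$. So $Y$ is generated under $F$ by highest weight vectors, and is a submodule. ∎

## 5. Construction of Dolbeault complexes

**Lemma 7.** *If $s$ is special in $D$, then $W=W(D,s)$ has a basis as in Lemma 3.*

*Proof.* We may work inside $U_q(\mathfrak g_D)$.

Suppose that $s$ is cominuscule. By comparison of weights, $W$ is spanned by $1$ and the Lusztig root vectors of $N_{D\setminus\{s\}}$. All these root vectors have $\alpha_s$-coefficient one. So the Levendorskii–Soibelman relations are quadratic and have the required form.

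Now let $D=C_n$ and $s=1$. The root paths starting with $1$ are the prefixes of
$$w=1\,2\cdots(n-1)\,n\,(n-1)\cdots2\,1.$$
Let $X_k\in W$ have as its only word the prefix of length $k$, for $0\le k\le2n-1$.

For homogeneous $x\ne0$, strip the letters of $w$ successively on the left, and record the exponents as $\nu(x)\in\mathbb N^{2n-1}$. By (2), $\nu(xy)=\nu(x)+\nu(y)$. On a linear combination of elements with distinct values of $\nu$, it takes the lexicographically largest value that occurs. We have $\nu(X_k)=(1,\dots,1,0,\dots,0)$ with $k$ ones. So the ordered monomials in $X_1,\dots,X_{2n-1}$ have distinct values and are linearly independent.

The space $W^2$ is killed by $l_1^3$ and by $l_j$ for $j\ne1$. By §2.1, the joint kernel of these operators is dual to $U^-/(F_1^3U^-+\sum_{j\neq1}F_jU^-)$. Its dimension is therefore $\dim V(2\omega_1)=\binom{2n+1}2$. Hence the products $X_cX_d$ with $0\le c\le d\le 2n-1$ form a basis of $W^2$.

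If $a>b$ and $X_cX_d$ occurs in $X_aX_b$, then $\nu(X_cX_d)\le\nu(X_bX_a)$. This forces $c\le b<a$. ∎

For a tower $\tau$, put
$$W_\tau=\sum_kW(D_k,s_k)=\mathbb C\oplus\bigoplus_{\beta\in R_M}\mathbb CX_\beta\ \subset N.$$
The words of $X_\beta$ are the root paths of weight $\beta$ starting with the first $s_k$ that lies in the support of $\beta$. In particular $W_\tau$ determines $\tau$.

**Proposition 8.** *The universal calculus of $\Gamma(W_\tau)$ is a Dolbeault complex.*

*Proof.* Put $S_k=\Pi\setminus\{s_1,\dots,s_k\}\supset S$. The space $W(D_k,s_k)\subset N_{S_k}$ is stable under $\operatorname{ad}U_q(\mathfrak l_{S_k})$. For nodes in $D_k$ this is Lemma 6(b). The other nodes of $S_k$ are not adjacent to $D_k$, so their $E_j,F_j$ act by zero. Thus $W(D_k,s_k)$ defines a calculus on $B$. By Lemmas 3 and 7, the characters of its universal calculus are the exterior powers of its first-order character.

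We prove the same for $\sum_{j\ge k}W(D_j,s_j)$ by descending induction on $k$. Set
$$W_1=W(D_k,s_k)\subset N_1=N_{S_k},\qquad W_2=\sum_{j>k}W(D_j,s_j)\subset N_2=N\cap U^+_{S_k}.$$
By §2.2, multiplication embeds both $N_1\otimes N_2$ and $N_2\otimes N_1$ in $N$, and hence in $B^*$. For $x\in W_1$ and $y\in W_2$,
$$xy=y_{(1)}\operatorname{ad}(\kappa y_{(2)})(x)\in W_2W_1.$$
By dimension, $W_1W_2=W_2W_1$. Lemma 4 gives the induction step. ∎

## 6. Proof of Theorem B

Let $\Omega$ be a Dolbeault complex, and let $W=\mathbb C\oplus\bigoplus_{\beta\in R_M}\mathbb CX_\beta\subset N$ be the lift from Lemma 5. Since $\Omega^2$ is a quotient of the universal two-forms, (5) gives the coefficientwise bound
$$\operatorname{ch}W^2\le1+\operatorname{ch}\mathfrak u+\operatorname{ch}\operatorname{Sym}^2\mathfrak u.\tag{6}$$

Say that nonzero homogeneous elements $x,y$ *quasi-commute* if $xy=\zeta(x,y)\,yx$ for a scalar $\zeta(x,y)\ne0$. In a simply laced diagram all roots count as long.

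> **(Q)** Let $\alpha\neq\beta$ in $R_M$ be roots of a connected subdiagram in which $\alpha$ is long. If $(\alpha,\beta)>0$, then $X_\alpha$ and $X_\beta$ quasi-commute.

Indeed, $\langle\alpha+\beta,\alpha^\vee\rangle=3$, while every root $\gamma\ne\alpha$ of the subdiagram has $\langle\gamma,\alpha^\vee\rangle\le1$. So $\alpha+\beta$ is not a root and has only one expression as a sum of two positive roots. By (6), its weight space in $W^2$ has dimension at most one. Since $U^+$ is a domain, (Q) follows.

By (2), stripping the same letter on the same side preserves quasi-commutation. If $x',y'$ arise from $x,y$ by stripping $i$, with exponents $a,b$, then
$$\zeta(x',y')=\zeta(x,y)\,q^{\pm(a(\alpha_i,|y|)-b(\alpha_i,|x|))}.\tag{7}$$
The sign is $+$ for the right side and $-$ for the left side.

Take $y=E_i^b$ with $b\ge1$. Stripping $i$ on either side makes $y'$ a scalar, so $\zeta(x',y')=1$. Comparing the two resulting values of $\zeta(x,y)$ gives
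$$x\text{ quasi-commutes with }E_i^b\quad\Longrightarrow\quad e_i(x)+e_i'(x)=\langle|x|,\alpha_i^\vee\rangle.\tag{8}$$

**Proposition 9.** *For every connected $D$ meeting $M$, there is a node $s\in D\cap M$, special in $D$, with $W(D,s)\subset W$.*

*Proof.* Take $c$ from Lemma 6(a), and let $\Sigma\subset D\cap M$ be its support. For roots $\beta$ of $D$ whose support meets $\Sigma$, we may take $X_\beta=X_\beta^c$ and use (P). We must show that $\Sigma$ is a single special node.

*Step 1. Let $s\in\Sigma$ be long in a connected subdiagram $D'\subset D$. Then $\Sigma\cap D'=\{s\}$, and $s$ is cominuscule in $D'$.*

Suppose that $\gamma$ is a positive root of $D'$ whose support meets $\Sigma$, and that $(\gamma,\alpha_s)<0$. Then $\beta=\gamma+\alpha_s$ is a root with $\langle\beta,\alpha_s^\vee\rangle=1$. By (Q), $X_\beta$ quasi-commutes with $E_s$. By (P), it has a word ending in $s$ and a word beginning with $s$. This contradicts (8), so there is no such $\gamma$.

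If $\Sigma\cap D'$ contained another node, the sum of the simple roots on the path from that node to $s$, excluding $s$, would be such a $\gamma$.

If $s$ were not cominuscule, take a root path from $s$ to the highest root of $D'$. Let $\gamma$ be the weight of the prefix before the second $s$. As $\gamma+\alpha_s$ is a root and $\alpha_s$ is long, $(\gamma,\alpha_s)<0$. This is again impossible, and Step 1 is proved.

If $\Sigma$ contains a long node of $D$, take $D'=D$ and we are done. Otherwise apply Step 1 to the connected subdiagram of short nodes. It gives $\Sigma=\{s\}$, with $s$ short.

*Step 2. This short node is special.*

If not, $D$ has a subdiagram containing $s$ such that the pair (subdiagram, $s$) is one of
$$(B_3,3),\qquad(F_4,4),\qquad(G_2,1),\qquad(C_n,2)\ \ (n\ge3).$$

In the first three cases use the roots below, written by their coefficients. They are long and differ by the long root $\alpha_2$, so (Q) applies. The words are read off from (P).

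| Case | $\alpha$ | $\beta$ | Words of $X_\alpha$ | Words of $X_\beta$ |
|---|---|---|---|---|
| $(B_3,3)$ | $(1,1,2)$ | $(1,2,2)$ | 3213, 3231 | 32132, 32312 |
| $(F_4,4)$ | $(1,1,2,2)$ | $(1,2,2,2)$ | 432134, 432314, 432341 | 4321342, 4323142, 4323412, 4321324, 4323124 |
| $(G_2,1)$ | $(3,1)$ | $(3,2)$ | 1211 | 12112 |

For $B_3$, strip $3,2,1$ on the left. For $F_4$, strip $4,3,2,1$ on the left and then $4$ on the right. In both cases $E_3$ must quasi-commute with an element whose only word is $32$. That element has $e_3+e_3'=1$, whereas $\langle\alpha_2+\alpha_3,\alpha_3^\vee\rangle=0$. This contradicts (8).

For $G_2$, strip $1,2$ on the left. Then $E_1^2$ quasi-commutes with an element whose only word is $112$. It has $e_1+e_1'=2$, whereas $\langle2\alpha_1+\alpha_2,\alpha_1^\vee\rangle=1$. This contradicts (8) as well.

For $(C_n,2)$, the elements $x=X_{2\epsilon_2}$ and $y=X_{\epsilon_1+\epsilon_2}$ quasi-commute by (Q). Stripping $1$ on the right has exponents $0,1$ and makes them proportional. So (7) gives
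$$\zeta(x,y)=q^{(\alpha_1,2\epsilon_2)}=q^{2(\alpha_1,\alpha_2)}.$$
Stripping $2$ on the right instead has exponents $1,1$. It gives multiples $x',y'$ of $X_{\epsilon_2+\epsilon_3}$ and $X_{\epsilon_1+\epsilon_3}$, with $\zeta(x',y')=q^{3(\alpha_1,\alpha_2)}$ by (7). But stripping $1$ on the right makes $x',y'$ proportional too, so
$$\zeta(x',y')=q^{(\alpha_1,\epsilon_2+\epsilon_3)}=q^{(\alpha_1,\alpha_2)}.$$
This is impossible, since $q$ is not a root of unity. ∎

Apply Proposition 9 to $\Pi$, obtaining $s_1$. Then apply it to a component of $\Pi\setminus\{s_1\}$ that meets $M$, and continue. This produces a tower $\tau$ with $W_\tau\subset W$, and equality holds by dimension.

So $\Omega$ is a quotient of the universal calculus of $\Gamma(W_\tau)$. By Proposition 8 their ranks agree, so they are equal. Distinct towers give distinct lifts in $N$, and hence non-isomorphic calculi. Theorem B follows. ∎

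## 7. Proof of Theorem A

Call a tower *good* in the following cases:

- $|M|=1$;
- $|M|=2$ and both marked nodes are cominuscule in $\Pi$;
- $\mathfrak g$ has type $A$ and the ordering of $M$ is increasing or decreasing.

Good towers exist exactly in the cases listed in Theorem A. There is then one if $|M|=1$, and there are two otherwise. We show that de Rham complexes correspond to ordered pairs of good towers.

### 7.1. Necessity

Let $\Omega$ be a de Rham complex and put $n=\dim\mathfrak u$. Apply Theorem B to $\Omega^{0,\bullet}$, and via $\psi$ to $\Omega^{\bullet,0}$. We obtain two towers, with lifts $W_+\subset N$ and $W_-\subset N^-$ and extended bimodules $J_\pm$.

Adjoin to $\Omega$ anticommuting square-zero elements $\xi_+,\xi_-$ implementing $\bar\partial,\partial$, as in (4). The part of bidegree $(1,1)$ in the resulting algebra is
$$\Omega^{1,1}\oplus\Omega^{1,0}\xi_+\oplus\Omega^{0,1}\xi_-\oplus B\xi_-\xi_+,$$
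of rank $(n+1)^2$. It is a quotient of $(J_+\otimes J_-)\oplus(J_-\otimes J_+)$, which has rank $2(n+1)^2$. The kernel contains $(\xi_+\otimes\xi_-,\ \xi_-\otimes\xi_+)$. By Lemma 2,
$$\dim\big(\overline{W_+W_-}+\overline{W_-W_+}\big)\le(n+1)^2.$$
The first summand already has this dimension, by Lemma 1. Hence $\overline{W_-W_+}\subset\overline{W_+W_-}$.

For $s\in M$ we have $K_sF_s\in W_-$. So (1) and Lemma 1 give
$$\overline{l_sx}\in\overline{W_+W_-}\cap\bar N=\bar W_+\qquad(x\in W_+).\tag{9}$$

The space $\{y\in N':\bar y\in\bar W_+\}$ is stable under every $l_i$. For $i\in M$ this follows from (9), because $l_i$ preserves $\sum_{j\in S}U^+E_j$. For $i\in S$, equation (1) shows that $\overline{l_iy}$ is a multiple of $F_i\bar y$. Since $y\mapsto\bar y$ is injective on $N'$, we obtain:

> **(S)** Suppose that every word of $X_\beta\in W_+$ ends in a marked node. Then every iterated $l$-derivative of $X_\beta$ has image in $\bar W_+$. In particular, the weight of every nonempty suffix of a word of $X_\beta$ is a root.

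We now show that the tower of $W_+$ is good. The same then holds for $W_-$ via $\psi$. Assume $|M|\ge2$, and put $s=s_1$.

*The node $s$ is cominuscule.* Otherwise $\mathfrak g$ has type $C$ and $s=1$. Let $t\ne1$ be marked. Apply (S) to the highest root, whose only word is $12\cdots21$. The element with only word $t\,(t-1)\cdots1$ then has image in $\bar W_+$. It lies in $N$, and hence in $W_+$. But the words of $X_{\alpha_1+\dots+\alpha_t}$ begin with $1$, a contradiction.

*Every marked node $t$ is cominuscule.* Otherwise choose a positive root $\beta$ of minimal height that involves $s$ and has $t$-coefficient at least two. By minimality, every word of $X_\beta$ ends in $t$, so (S) applies.

- Suppose that $\alpha_t$ is long. Let $\gamma$ be the weight of the prefix before the first $t$ in one such word. Then $\langle\gamma,\alpha_t^\vee\rangle=-1$ and $\langle\beta,\alpha_t^\vee\rangle=1$. The root $\beta-\gamma$ pairs to $2$ with $\alpha_t^\vee$, so it equals $\alpha_t$. This contradicts its $t$-coefficient being at least two.
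- Suppose that $\alpha_t$ is short and the type is $B_r$. Then $s=1$, $t=r$, and the word is $12\cdots r\,r$. Its suffix $rr$ contradicts (S).
- Suppose that $\alpha_t$ is short and the type is $C_r$. Then $s=r$ and $\beta=2\epsilon_t$. The suffix of weight $2\epsilon_t-2\epsilon_r$ contradicts (S).

*Outside type $A$, $|M|=2$.* Three cominuscule nodes occur only in type $D_r$, where they are the three leaves. Let $\beta$ be the sum of all simple roots. Every word of $X_\beta$ ends in a leaf, and one word ends with the two leaves other than $s$. The sum of those two simple roots is not a root, contradicting (S).

*In type $A$, the ordering is monotone.* Let $a<b$ be the extreme marked nodes, and put $\beta=\alpha_a+\dots+\alpha_b$. All words of $X_\beta$ end in $a$ or $b$. By (S), $\beta-\alpha_s$ is a root, so $s\in\{a,b\}$.

Say $s=a$. For each marked $t$, the element with only word $t\,(t+1)\cdots b$ lies in $N$, and so lies in $W_+$ by (S). Thus $t$ precedes every larger marked node in the ordering. The case $s=b$ is symmetric.

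### 7.2. Existence and uniqueness

**Lemma 10.** *If $\tau$ is good, then $\bar W_\tau$ is a subcoalgebra of $B^\circ$.*

*Proof.* The coalgebra $\bar N=\overline{U^+}$ is graded by the sum of the marked coefficients, and its degree zero part is $\mathbb C\varepsilon$. For the first two kinds of good tower, the graded subspace $\bar W_\tau$ lies in degrees at most two and contains everything of degree at most one. It is therefore a subcoalgebra.

Now consider type $A$ with the increasing ordering; the decreasing one is symmetric. For $i\le j$, let $Y_{ij}$ be an element whose only word is $i\,(i+1)\cdots j$. It exists by (P). The span of $1$ and the $Y_{ij}$ is stable under all $r_k$ and $l_k$, so its image in $B^\circ$ is a subcoalgebra.

We show that this image is $\bar W_\tau$. If $[i,j]$ misses $M$, then $\bar Y_{ij}=0$. If $i\in M$, then $Y_{ij}$ spans the corresponding weight space of $W_\tau$. In the remaining case, $i\in S$ and $[i+1,j]$ meets $M$. Put
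$$x=E_iY_{i+1,j}-q^{-(\alpha_i,\alpha_{i+1})}Y_{i+1,j}E_i.$$
The Leibniz rule gives $l_kx=0$ for $k\ne i$, and
$$l_ix=\big(q^{(\alpha_i,\alpha_{i+1})}-q^{-(\alpha_i,\alpha_{i+1})}\big)Y_{i+1,j}.$$
So $x$ is a nonzero multiple of $Y_{ij}$, and $\bar x=E_i\bar Y_{i+1,j}$.

By induction on $j-i$, the vector $\bar Y_{i+1,j}$ is a nonzero element of the $\mathcal K$-module $\bar W_\tau$. Its weight pairs negatively with $\alpha_i$, so $E_i$ does not kill it. Hence $\bar Y_{ij}$ spans the corresponding weight space of $\bar W_\tau$. ∎

Take two good towers. Let $W_+\subset N$ belong to the first, and let $W_-\subset N^-$ belong to the second via $\psi$. Let $Z_\pm\subset U_q(\mathfrak b_\pm)$ be the subcoalgebras generated by $W_\pm$. Lemma 10 gives $\bar Z_\pm=\bar W_\pm$.

The algebra $U$ is a quotient of the Drinfeld double of its Borel subalgebras [KS, §8.2]. For $x\in U_q(\mathfrak b_+)$ and $y\in U_q(\mathfrak b_-)$, the commutation rule of the double writes $yx$ as a linear combination of the products $x_{(2)}y_{(2)}$ of middle Sweedler factors. It writes $xy$ in the same way in terms of $y_{(2)}x_{(2)}$. Hence $Z_-Z_+=Z_+Z_-$.

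By the last assertion of Lemma 2,
$$\overline{W_-W_+}\subset\overline{Z_+Z_-}=Z_+\cdot\bar W_-\subset\overline{W_+W_-}.$$
The reverse inclusion follows in the same way.

By Lemma 1, we may apply Lemma 4 with $W_1=W_-$ and $W_2=W_+$. Together with Proposition 8, it shows that the universal calculus of $\Gamma_-\oplus\Gamma_+$ is a de Rham complex.

By §7.1, every de Rham complex is a quotient of one of these, and it equals that one by comparison of ranks. Different pairs of towers give different tangent spaces. This gives the counts one and four.

Finally, the fibre of the top-degree forms is one-dimensional of weight zero, so it is the trivial $\mathcal K$-module. By Takeuchi's equivalence, the top-degree forms are a free left $B$-module on one coinvariant generator. Theorem A follows. ∎

## 8. Two consequences

**Real structures.** *For real $q$, the de Rham complex attached to a pair $(\tau,\tau)$ is a $*$-calculus.*

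The compact real form has $E_i^*=K_iF_i$. The map $\psi^{-1}\circ *$ is an antilinear coalgebra isomorphism and algebra anti-isomorphism fixing the $E_i$ and $K_i$. It therefore preserves right coideals and sets of words. By Lemma 6(a), it carries each $W(D,s)$ to its counterpart for $q^{-1}$.

Thus $W_-=W_+^*$, and the $*$-stable right coideal $W_++W_-$ defines a first-order $*$-calculus on $A$ [KS, §14.1]. Its restriction to $B$ is $\Gamma_-\oplus\Gamma_+$ by [HK, §2.3.4]. The involution extends to the universal calculus by universality. ∎

**Matassa's conjecture.** *Let $\mathfrak g$ have any type and let $M=\{s\}$. There is a unique $\operatorname{ad}\mathcal K$-submodule $\mathfrak u^q\subset U^+$ with the character of $\mathfrak u$ such that $\mathbb C\oplus\mathfrak u^q$ is a right coideal. Its component of $\alpha_s$-degree $d$ lies in the $d$-th power of its component of degree one.*

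Lemma 6 shows that $W(\Pi,s)$ is such a coideal and is the only one. Its degree one part is the whole degree one part $N_{(1)}$ of $N$. Since $E_s\in N_{(1)}$ and $\mathcal KN_{(1)}=N_{(1)}\mathcal K$, the degree $d$ part of $U^+$ lies in $N_{(1)}^d\mathcal K$. Applying $x\mapsto\bar x$ and Lemma 1 gives $N_{(d)}=N_{(1)}^d$. ∎

Applied at each step of a chain of Levi subalgebras, this is the conjecture stated in the introduction of [Ma], which uses the opposite coproduct.
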